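# Nonlinear space-time Hawkes processes near criticality: hydrodynamic limit, large deviations and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hawkes processes on $\mathbb R\times\mathbb R^d$ with a fixed microscopic kernel and a rate function that is a Lipschitz perturbation of the critical linear one. We prove that the event measure converges to the solution of a reaction–diffusion equation, fractional in time for heavy-tailed delays, and satisfies a full large deviation principle with an explicit rate function. At densities of order one, the reaction term is the average of the microscopic nonlinearity over the equilibrium of the critical process. At order-one and high densities we also prove a non-equilibrium central limit theorem and moderate deviations. The initial profile may have infinite mass, a case in which the large deviation principle was open even for linear processes.

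## 1. Introduction

### 1.1 Known results

Gao, Wang and Zhu [1] proved the hydrodynamic limit of nearly critical *linear* space-time Hawkes processes. In [2] they proved a central limit theorem (CLT), a moderate deviation principle (MDP) and, for initial profiles of finite mass, a large deviation principle (LDP). They left the full LDP for infinite mass open. Their proofs use the cluster representation and the closed equation for the mean, and both require linearity. Related LDPs for super-Brownian motion are due to Xiang [3].

For *nonlinear* Hawkes processes, deviation theorems are known for temporal processes in the stable regime [4, 5, 6]. Limit theorems are also known in mean-field and small-excitation scalings, where the input to the nonlinearity becomes deterministic [7, 8]. To our knowledge, not even a law of large numbers was known for a nonlinear space-time process near criticality whose input stays random.

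For lattice gases, the corresponding LDPs [9, 10] rest on explicit reversible measures, which are not available here. Cox, Durrett and Perkins [11] obtained an averaged reaction term for voter model perturbations, at the level of the law of large numbers. For non-equilibrium fluctuations of exclusion processes in dimension at most three, see [12].

### 1.2 The model

Let $d\ge0$ and let $h$ be the density of a pair $(S,\Xi)\in(0,\infty)\times\mathbb R^d$. The displacement $\Xi$ is centered, with finite positive definite covariance $\Sigma$. As in [1, 2], we assume one of the following.

* **Finite mean:** $c_\eta:=\mathbb ES<\infty$. We then set $\eta=1$.
* **Heavy tail:** $S$ and $\Xi$ are independent, and $\mathbb P(S>s)\sim c_\eta s^{-\eta}/\Gamma(1-\eta)$ with $0<\eta<1$.

Let $f:[0,\infty)\to\mathbb R$ be $L$-Lipschitz with $f(0)\ge0$. Let $\lambda_0\ge0$ be bounded and measurable. To exclude the empty process, assume that $f(0)>0$ or that $\lambda_0$ is not a.e. zero.

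Given a small $\varepsilon>0$ and a density $\beta=\beta_\varepsilon>0$, the point process $\mathsf N$ is Poisson with intensity $\beta\lambda_0(\sqrt\varepsilon x)$ at negative times. At positive times its intensity is
$$h*\mathsf N+\varepsilon\beta\, f(h*\mathsf N/\beta).\tag{1.1}$$
The choice $f(y)=-\kappa y$ is the model of [1, 2] with branching ratio $1-\kappa\varepsilon$. A positive $f(0)$ is a baseline intensity. Put
$$\tau=\varepsilon^{1/\eta},\qquad D=\frac1\eta+\frac d2,\qquad n=\beta\varepsilon^{2-D},\qquad w=\frac{\varepsilon^2}{n}=\frac{\varepsilon^D}\beta .$$
**We assume $n\to\infty$**, the hydrodynamic condition of [1]. The *event measure* $N$ gives mass $w$ to $(\tau t,\sqrt\varepsilon x)$ for each event $(t,x)$. We observe it on $\Omega=[0,T)\times\mathbb R^d$, in the vague topology.

### 1.3 The reaction term

Let $\mathsf W_\theta$ be the minimal nonnegative solution of $\mathsf W=\theta h+h*(1-e^{-\mathsf W})$. If $h\in L^2$ and $D>2$, Lemma 3.2 shows that
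$$\Psi(\theta)=\theta-\int\big(e^{-\mathsf W_\theta}-1+\mathsf W_\theta\big)\tag{1.2}$$
is the Laplace exponent of a subordinator $(\Lambda_q)_{q\ge0}$ with $\mathbb E\Lambda_q=q$. The law of $\Lambda_q$ is the long-time law of the intensity of the critical linear process at density $q$. For finite-mean delays, $D>2$ means $d\ge3$. For $d=0$ it is the condition $\eta<1/2$ of Brémaud and Massoulié [13].

We consider four regimes, each with its reaction term $F$.

| Regime | Assumptions | $F(q)$ |
|---|---|---|
| (A) affine | $f$ is affine | $f(q)$ |
| (B) dense | $h\in L^2$, $\beta\to\infty$, and $\beta/\log(1/\varepsilon)\to\infty$ if $D=2$ | $f(q)$ |
| (C) order one | $h\in L^2$, $\beta=1$ (so $D>2$) | $\mathbb Ef(\Lambda_q)$ |
| (S) sparse | $\beta\to0$, and $f(y)/y\to f_\infty$ as $y\to\infty$ | $f(0)+f_\infty q$ |

In each case $F$ is $L$-Lipschitz and $F(0)=f(0)$. Any constant $\beta$ reduces to $\beta=1$ by rescaling $f$ and $\lambda_0$. In [2], $n=\varepsilon^{-(\alpha-1)/2}$ with $\alpha>1$. Regimes (B), (C) and (S) then correspond to $\alpha$ greater than, equal to and less than $2D-3$, so they cover that whole range.

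### 1.4 Results

Let $Z_r=(\sigma_r,B_r)$, where $\sigma$ is the subordinator with $\mathbb Ee^{-a\sigma_r}=e^{-rc_\eta a^\eta}$ and $B$ is an independent Brownian motion with covariance $\Sigma$. Put
$$U=\int_0^\infty\operatorname{Law}(Z_r)\,dr,\qquad r_t=\inf\{r:\sigma_r>t\},\qquad \rho^0(t,x)=\mathbb E\lambda_0(x-B_{r_t}).$$
The measure $U$ has a density. Functions on $\Omega$ are extended by zero. Let $\mathcal L=L^1(\Omega,(1+|x|)^{-d-1}dt\,dx)$. For $0\le q\in\mathcal L$, consider the equation
$$q=\rho^0+U*\big(F(q)+vq\big)\quad\text{on }\Omega.\tag{1.3}$$
This is the mild form of
$$c_\eta\partial_t^\eta q=\tfrac12\Sigma:\nabla^2q+F(q)+vq,\qquad q(0,\cdot)=\lambda_0,$$
with the Caputo derivative if $\eta<1$. Let $\rho$ be the solution for $v=0$. It is unique and bounded. Define
$$I(q\,dt\,dx)=\inf\Big\{\tfrac12\int_\Omega v^2q:\ \text{(1.3) holds}\Big\}\qquad(0\le q\in\mathcal L),$$
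and $I=\infty$ on all other measures.

**Theorem 1 (hydrodynamic limit and large deviations).** *In each of the regimes* (A), (B), (C), (S), *the event measure satisfies the LDP with speed $n$ and good rate function $I$. In particular, it converges to $\rho\,dt\,dx$ in probability, exponentially fast in $n$.*

**Theorem 2 (fluctuations and moderate deviations).** *Assume* (B) *or* (C), *and let $f'$ be continuous with a limit at infinity. For $\psi\in C_c(\Omega)$, let $a\in L^1\cap L^\infty(\Omega)$ solve*
$$a(z)=\int(\psi+F'(\rho)a)(z+z')\,U(dz'),\qquad z\in\Omega,$$
*and put $\mathcal V(\psi)=\int_\Omega\rho a^2$. Whenever $1\le b=b_\varepsilon=o(\sqrt n)$,*
$$b^{-2}\log\mathbb E\exp\big\{b\sqrt n\,(N(\psi)-\mathbb EN(\psi))\big\}\longrightarrow\tfrac12\mathcal V(\psi).\tag{1.4}$$
*Hence the finite-dimensional distributions of $\sqrt n(N-\mathbb EN)$ converge to those of the centered Gaussian field with variance $\mathcal V$. If $b\to\infty$, those of $\sqrt n(N-\mathbb EN)/b$ satisfy the LDP with speed $b^2$ and the corresponding Gaussian rate function.*

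Regime (A) gives the infinite-mass LDP left open in [2], for both types of delay and without compact support of $h$. As in the finite-mass theorems of [2], an integrability condition is part of the rate function.

**Example.** In regime (C), take $f(y)=(m-1)y+1-e^{-y}$ with $0<m<1-\Psi(1)$. This is a Fisher–KPP nonlinearity with $f'(0)=m>0$, so the mean-field equation predicts persistent activity. However,
$$F(q)=(m-1)q+1-e^{-\Psi(1)q}\le-(1-\Psi(1)-m)q,$$
so the true profile decays to zero.

We do not treat nonlinear $f$ in the window $D=2$, $\beta=O(\log(1/\varepsilon))$.

### 1.5 Method

The key step is Proposition 3.3, which establishes local equilibrium under every law of relative entropy $O(n)$. It takes the place of the one-block and two-block estimates of [9]. We write the exponential-affine transform of the *linear* process (compare [14]) as a pathwise identity, which then holds for the nonlinear process too. Over a macroscopic time $\ell$, its error terms have size $O(\ell^\eta)$, uniformly in $\varepsilon$.

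We derive the upper bound from entropy bounds, as in [15]. The lower bound combines the source-preserving smoothing of [2] with a new estimate that handles the nonlinearity and infinite mass together.

## 2. Preliminaries

Throughout, $\varepsilon$ is small and constants $C$ do not depend on it. We write $z=(t,x)$ and $z'=(t',x')$. For a function or measure $g$, $\check g$ is its reflection, $g_{<\ell}$ and $g_{\ge\ell}$ are its restrictions to $\{t<\ell\}$ and $\{t\ge\ell\}$, and $\|g\|_1$ is its $L^1$ or total variation norm.

The symbol $\square$ denotes a unit lattice cube of $\mathbb R^{1+d}$. Put $\|\psi\|_*=\sum_\square\sup_\square|\psi|$. Then $\|g*\psi\|_*\le C\|g\|_1\|\psi\|_*$.

### 2.1 The ancestral walk

Let $k$ be the density of $(\tau S,\sqrt\varepsilon\,\Xi)$ and let $Z^\varepsilon_j=(t_j,x_j)$ be the random walk with step density $k$. Put
$$u=\sum_{j\ge1}k^{*j},\qquad U_\varepsilon=\varepsilon(\delta_0+u).$$
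The classical functional limit theorems give $Z^\varepsilon_{\lfloor\cdot/\varepsilon\rfloor}\Rightarrow Z$. Also,
$$\int e^{-at}\,dU_\varepsilon=\frac{\varepsilon}{1-\mathbb Ee^{-a\tau S}}\longrightarrow\frac1{c_\eta a^\eta}\qquad(a>0).$$
We record three consequences.

**(W1)** $U_\varepsilon\to U$ weakly on $\{t<T\}$, and $\limsup_\varepsilon U_\varepsilon(t<\ell)\le C\ell^\eta$.

**(W2)** For fixed $C_0$, the series $\sum_i(C_0U_\varepsilon)^{*i}$ converges in total variation on $\{t<T\}$, uniformly in small $\varepsilon$. To see this, take $a$ large.

**(W3)** Let $\rho^0_\varepsilon(t,x)=\mathbb E\lambda_0(x-x_J)$, where $J=\min\{j:t_j>t\}$. Then $\rho^0_\varepsilon\to\rho^0$ vaguely. Indeed, $\sigma$ is strictly increasing, so $x_J\Rightarrow B_{r_t}$.

For real $m$, put $U^m=\int_0^\infty e^{mr}\operatorname{Law}(Z_r)\,dr$. Since $\mathbb P(\sigma_r<T)$ decays faster than every exponential in $r$, the measure $U^m_{<T}$ has all moments. Convolution by $U^m$ is therefore bounded on $\mathcal L$, $L^1(\Omega)$ and $L^\infty(\Omega)$. With the extra weight $e^{-at}$, its norm tends to zero as $a\to\infty$. This justifies the contraction and Neumann series arguments below. In particular, $y=U*(my+g)$ is equivalent to $y=U^m*g$.

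For $\zeta=(s,y)$ with $s\ge0$, let $K_\ell^\zeta$ be the law of the first point of $(\zeta+Z_j^\varepsilon)_{j\ge0}$ in $\{t\ge\ell\}$. For $s<\ell$,
$$K^\zeta_\ell=\big[(\delta_\zeta*(\delta_0+u))_{<\ell}*k\big]_{\ge\ell}.\tag{2.1}$$

**Lemma 2.1.** *For $\ell>0$, the quantity $\omega_\ell(\gamma):=\limsup_\varepsilon\sup_{|\zeta|\le\gamma}\|K_\ell^\zeta-K_\ell^0\|_1$ tends to $0$ as $\gamma\to0$.*

*Proof.* We first show that
$$\|h^{*j}(\cdot-a)-h^{*j}\|_1\le C(1+|a|)j^{-1/2},\qquad a\in\mathbb R^{1+d}.\tag{2.2}$$
The function $(h\wedge1)^{*2}$ is continuous and nonzero. So $h^{*2}\ge pg$ for some $p>0$ and some smooth density $g$ of finite Fisher information. Thus $h^{*j}$ is a mixture of translates of $g^{*i}$, with $i$ binomial$(\lfloor j/2\rfloor,p)$. The score of $g^{*i}$ is a conditional expectation of the average of $i$ independent centered scores. Hence $\|\nabla g^{*i}\|_1\le Ci^{-1/2}$, and (2.2) follows.

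Take $j=\lfloor r/\varepsilon\rfloor$. If the time coordinates of $\zeta$ and $\zeta'$ are at most $\ell/2$, the Markov property gives
$$\|K_\ell^\zeta-K_\ell^{\zeta'}\|_1\le\|(\delta_\zeta-\delta_{\zeta'})*k^{*j}\|_1+4\mathbb P(t_j\ge\ell/2).\tag{2.3}$$
Fix $r$ so small that the last term is small.

*Heavy tail.* Take $\zeta'=0$. By (2.2), the spatial shift costs at most $C\gamma/\sqrt r+o(1)$. For a law with a density in a stable domain of attraction, the densities of the normalized sums converge in $L^1$ [16, §4.4]. So the density of $t_j$ converges in $L^1$, and the cost of the time shift also vanishes with $\gamma$.

*Finite mean.* Let $\zeta'=(s',y')$ be the first point of $Z^\varepsilon$ in $\{t\ge s\}$, so that $K^0_\ell=\mathbb EK^{\zeta'}_\ell$. The overshoot $(s'-s)/\tau$ is tight, uniformly in $s$ and $\varepsilon$, because it exceeds $A$ with probability at most $C\sum_{i\ge0}\mathbb P(S>A+i)$. By the law of large numbers and Kolmogorov's inequality, $y'\to0$ in probability as $\varepsilon\to0$ and then $\gamma\to0$, uniformly in $s\le\gamma$. Now apply (2.2) and (2.3). ∎

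### 2.2 Construction

We use the Poisson embedding of [4]. Let $\pi$ be a Poisson process on $(-\infty,T)\times\mathbb R^d\times(0,\infty)$ with intensity $w^{-1}dz\,dy$, and let $(\mathcal F_t)$ be its filtration. In macroscopic coordinates, (1.1) reads
$$N=w\sum_{(z,y)\in\pi}1_{\{y<\lambda(z)\}}\delta_z,\qquad X=k*N,\qquad
\lambda=\begin{cases}\lambda_0&\text{for }t<0,\\ X+\varepsilon f(X)&\text{on }\Omega.\end{cases}$$
We set $\lambda=0$ for $t\ge T$.

The map $y\mapsto y+\varepsilon f(y)$ is nonnegative and nondecreasing. So iteration from the empty configuration on $\Omega$ increases to a minimal solution, which is our process. The mean $\bar X$ of each iterate is bounded and satisfies
$$\bar X\le\|\lambda_0\|_\infty\mathbb P(\tau S>t)+k*\big(1_\Omega((1+C\varepsilon)\bar X+C\varepsilon)\big).\tag{2.4}$$
Any bounded solution of (2.4) satisfies $\bar X\le\|\lambda_0\|_\infty+CU_\varepsilon*(1_\Omega(\bar X+1))$. By (W2), $\mathbb EX\le C$ on $\Omega$. The same argument applied to a difference gives uniqueness among adapted solutions of bounded mean.

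Define the martingale measure $M=\varepsilon^{-1}(N-\lambda\,dz)$ on all of $\{t<T\}$. For predictable $H$ we have $\mathbb EM(H)^2=n^{-1}\mathbb E\int H^2\lambda$. On $\Omega$,
$$N-X\,dz=\varepsilon\big(f(X)\,dz+M\big).\tag{2.5}$$

For $\psi\in L^1\cap L^\infty(\Omega)$, put $A_\varepsilon\psi=\varepsilon\check u*\psi$ on $\Omega$, and $A_\varepsilon\psi=\check k*(1_\Omega\,\check U_\varepsilon*\psi)$ on $\{t<0\}$. Inserting (2.5) in $X=k*N$ and iterating gives
$$\int_\Omega\psi X=\int_\Omega\psi\rho^0_\varepsilon+\int_\Omega f(X)A_\varepsilon\psi+M(A_\varepsilon\psi).\tag{2.6}$$
Here we used $\varepsilon^{-1}\int_{t<0}\lambda_0A_\varepsilon\psi=\int\psi\rho^0_\varepsilon$. With $\lambda_0=1$, this identity also gives
$$\int_{t<0}|A_\varepsilon\psi|\le\varepsilon\|\psi\|_1.\tag{2.7}$$

### 2.3 Entropy bounds

Put $e_\varepsilon(y)=\varepsilon^{-2}(e^{\varepsilon y}-1-\varepsilon y)$. Then $0\le e_\varepsilon(y)\le y^2$ for $|y|\le1/\varepsilon$. Let $H$ be predictable and dominated by a deterministic function in $L^1\cap L^\infty$. Then
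$$\mathcal E(H)=\exp\Big\{nM(H)-n\int e_\varepsilon(H)\lambda\Big\}$$
is the terminal value of a positive local martingale, so $\mathbb E\,\mathcal E(H)\le1$.

**Lemma 2.2.** *There are $c,C>0$ such that, for every cube,*
$$\mathbb E\exp\Big\{cn\Big(N(\square)+\int_\square\lambda+\int_{\square\cap\Omega}X\Big)\Big\}\le e^{Cn}.$$

*Proof.* By (W2), the equation $\psi=c_01_\square+(L+2)A_\varepsilon\psi$ on $\Omega$ has a nonnegative solution of norm at most $Cc_0$ in $L^1\cap L^\infty$. Choose $c_0$ so that $a:=A_\varepsilon\psi\le1$. Since $f(X)\le f(0)+LX$, (2.6) gives
$$c_0\int_{\square\cap\Omega}X\le C+M(a)-2\int_\Omega aX\le C'+M(a)-\int a^2\lambda\le C'+n^{-1}\log\mathcal E(a).$$
This proves the bound for $X$, and hence for $\lambda$. Finally, $N(\square)\le(1+\varepsilon)\int_\square\lambda+\varepsilon n^{-1}\log\mathcal E(1_\square)$. Apply Hölder's inequality. ∎

For a law $\mathbb Q$ of $\pi$, put $\mathcal H(\mathbb Q)=n^{-1}\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)$. Call a family $\mathbb Q=\mathbb Q_\varepsilon$ **admissible** if $\mathcal H(\mathbb Q)$ is bounded. The entropy inequality states that
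$$\mathbb E_{\mathbb Q}G\le\mathcal H(\mathbb Q)+n^{-1}\log\mathbb Ee^{nG}.\tag{2.8}$$
For admissible laws, Lemma 2.2 therefore gives
$$\mathbb E_{\mathbb Q}\Big[N(|\psi|)+\int|\psi|\lambda+\int_\Omega|\psi|X\Big]\le C\|\psi\|_*.\tag{2.9}$$
Using $\mathcal E(H)+\mathcal E(-H)$ in (2.8), we get, for $|H|\le1/\varepsilon$,
$$\mathbb E_{\mathbb Q}|M(H)|\le\mathcal H(\mathbb Q)+n^{-1}+\mathbb E_{\mathbb Q}\int H^2\lambda.\tag{2.10}$$
If $|H|\le\bar H$ with $\bar H$ deterministic, apply (2.10) to $(\mathcal H(\mathbb Q)+n^{-1})^{1/2}H/\|\bar H\|_*$. This gives
$$\mathbb E_{\mathbb Q}|M(H)|\le C\big(\mathcal H(\mathbb Q)+n^{-1}\big)^{1/2}\|\bar H\|_*.\tag{2.11}$$

## 3. Local equilibrium

### 3.1 A pathwise identity

Let $\mu$ be a finite positive measure on $\{t\ge0\}$. By monotone iteration, let $W$ be the minimal nonnegative solution of
$$W=(\mu+V)*k,\qquad V=(1-e^{-wW})/w.$$
Put $R=W-V$. Then
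$$0\le V\le W\le\mu*u,\qquad 0\le R\le wW^2/2,\qquad W=(\mu-R)*u.\tag{3.1}$$
For $\ell\ge0$, define the nonnegative kernel
$$\kappa_\ell=\big[(\mu+V_{<\ell})*k\big]_{\ge\ell}.$$
By (3.1), $\mu+V=(\mu-R)*(\delta_0+u)$. So if $\mu$ is carried by $\{t<\ell\}$, (2.1) gives
$$\kappa_\ell=\int K_\ell^\zeta\,(\mu-R_{<\ell})(d\zeta),\qquad\|\kappa_\ell\|_1=\|\mu\|_1-\|R_{<\ell}\|_1.\tag{3.2}$$

**Lemma 3.1.** *Fix $z\in\Omega$ and $0<\ell\le t$. Put $Y_s(z)=\kappa_{t-s}*N(z)$, which is nonnegative and $\mathcal F_s$-measurable. Almost surely,*
$$e^{-\mu*X(z)}-e^{-\kappa_\ell*N(z)}=-\int V_{<\ell}(z-z')\,e^{-Y_{t'-}(z)}\,\big(N(dz')-X(z')\,dz'\big).\tag{3.3}$$

*Proof.* Checking separately at times below $s$ and at times at least $s$, we find $\mu*k-\kappa_s=W_{<s}-V_{<s}*k$. Hence
$$Y_s(z)=\mu*X(z)-\int_{t'>s}\big[W(z-z')N(dz')-V(z-z')X(z')\,dz'\big].$$
All these integrals have finite mean, so $s\mapsto Y_s(z)$ has finite variation. No two events are simultaneous. At an event $z'$, the function $Y$ jumps by $wW(z-z')$, so $e^{-Y}$ is multiplied by $1-wV(z-z')$. The chain rule on $[t-\ell,t]$ gives (3.3). ∎

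This identity uses only $X=k*N$ and integrability. It does not depend on the dynamics.

### 3.2 The equilibrium law

Set $\Psi(\theta)=\theta$ and $\Lambda_q=q$ in regime (B). Set $\Psi=0$ in regime (S).

**Lemma 3.2.** *If $h\in L^2$ and $D>2$, then (1.2) is the Laplace exponent of a subordinator with $\mathbb E\Lambda_q=q$. In regimes* (B), (C) *and* (S), *for $\mu=\theta\delta_0$,*
$$R_{<T}\,dz\longrightarrow(\theta-\Psi(\theta))\,\delta_0\quad\text{weakly}.\tag{3.4}$$

*Proof.* Let $h\in L^2$. Put $\mathsf u=\sum_{j\ge1}h^{*j}$ and $\hat h(p,\xi)=\mathbb Ee^{-pS+i\xi\cdot\Xi}$. As $(p,\xi)\to0$ with $\operatorname{Re}p\ge0$,
$$1-\hat h(p,\xi)=c_\eta p^\eta+\tfrac12\xi^\top\Sigma\xi+o(|p|^\eta+|\xi|^2).$$
The two marginal expansions are classical. In the heavy-tail case the cross term factorizes. In the finite-mean case it is $o(|p|^{1/2})|\xi|$ by Cauchy–Schwarz.

Since $\operatorname{Re}p^\eta\ge0$, we get $|1-\hat h|\ge c(|p|^\eta+|\xi|^2)$ near $0$. Away from $0$, $|\hat h|$ is bounded away from $1$. Plancherel's theorem on the line $\operatorname{Re}p=\tau$ now gives
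$$\int_{t<T/\tau}\mathsf u^2\le C+C\int_{|s|,|\xi|\le1}\frac{ds\,d\xi}{(\varepsilon+|s|^\eta+|\xi|^2)^2}\le C+C\int_\varepsilon^1r^{D-3}\,dr.\tag{3.5}$$

*Regime* (B). By (3.1) and scaling, $\|R_{<T}\|_1\le\theta^2\beta^{-1}\int_{t<T/\tau}\mathsf u^2$. This is $O(1/\beta)$ if $D>2$, $O(\beta^{-1}\log(1/\varepsilon))$ if $D=2$, and $O(1/n)$ if $D<2$. In each case it tends to $0$.

*Regime* (C). By (3.5), $\mathsf u\in L^2$. Since $\mathsf W_\theta\le\theta\mathsf u$, the integral in (1.2) is $O(\theta^2)$. The function $wW$ is $\mathsf W_\theta$ in macroscopic coordinates. So $R\,dz$ is the image of the fixed finite measure $(e^{-\mathsf W_\theta}-1+\mathsf W_\theta)\,dz$ under $(t,x)\mapsto(\tau t,\sqrt\varepsilon x)$. This gives (3.4).

To identify $\Psi$, take the linear critical process in microscopic units ($\varepsilon=w=1$, $f=0$), with the past replaced by $q\,dz$. The right side of (3.3) then has mean zero. With $\ell=t$, (3.2) yields
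$$\mathbb Ee^{-\theta X(t,0)}=e^{-q\|\kappa_t\|_1}\longrightarrow e^{-q\Psi(\theta)}\qquad(t\to\infty).$$
Since $\Psi(\theta)=\theta+O(\theta^2)$, the limit is the Laplace transform of a probability law of mean $q$. These laws form a convolution semigroup.

*Regime* (S). Since $W\ge\theta k$, we have $R\ge\theta k-(1-e^{-w\theta k})/w$. The subtracted term has integral at most $\int\min(\beta,\theta h)\to0$. Also $\|R_{<T}\|_1\le\theta$ by (3.2), and $k\,dz\to\delta_0$. This gives (3.4). ∎

### 3.3 Replacement

Let $\iota_\gamma$ be a continuous probability density with compact support in $\{t>0,\ |z|<\gamma\}$. From now on, $V$ and $\kappa_\ell$ refer to $\mu=\theta\delta_0$, while $V'$, $R'$ and $\kappa'_\ell$ refer to $\mu'=\Psi(\theta)\iota_\gamma$.

By (3.1),
$$\|R'_{<T}\|_1\le\theta^2n^{-1}\|\iota_\gamma*(U_\varepsilon)_{<T}\|_2^2\le C_\gamma/n.$$
So (3.2), (3.4) and Lemma 2.1 give, for $\gamma<\ell<T$,
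$$\lim_\varepsilon\|\kappa_\ell-\Psi(\theta)K^0_\ell\|_1=0,\qquad\limsup_\varepsilon\|\kappa_\ell-\kappa_\ell'\|_1\le\theta\,\omega_\ell(\gamma).\tag{3.6}$$

**Proposition 3.3.** *Assume* (B), (C) *or* (S). *For admissible $\mathbb Q$, $\theta>0$ and $\psi\in C_c((0,T)\times\mathbb R^d)$,*
$$\lim_{\gamma\to0}\limsup_{\varepsilon\to0}\mathbb E_{\mathbb Q}\Big|\int\psi\,\big(e^{-\theta X}-e^{-\Psi(\theta)\,\iota_\gamma*X}\big)\Big|=0.$$

*Proof.* Take $\gamma<\ell$ with $\operatorname{supp}\psi\subset\{t>\ell\}$. By (3.3) and (2.5),
$$\int\psi\,\big(e^{-\theta X}-e^{-\kappa_\ell*N}\big)=-M(H)-\int_\Omega Hf(X),$$
where
$$H(z')=\varepsilon\int\psi(z)V_{<\ell}(z-z')e^{-Y_{t'-}(z)}\,dz.$$
The integrand $H$ is predictable. It is dominated by a deterministic function whose $\|\cdot\|_*$ norm is at most $CU_\varepsilon(t<\ell)$. By (2.9) and (2.11), both terms have $L^1(\mathbb Q)$ norm at most $CU_\varepsilon(t<\ell)$. The same holds with $\mu'$ in place of $\mu$.

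Moreover, by (2.9),
$$\mathbb E_{\mathbb Q}\int|\psi|\,\big|e^{-\kappa_\ell*N}-e^{-\kappa'_\ell*N}\big|\le C\|\kappa_\ell-\kappa_\ell'\|_1.$$
The $\limsup$ in the statement is thus at most $C\ell^\eta+C\omega_\ell(\gamma)$. Let $\gamma\to0$ and then $\ell\to0$. ∎

## 4. Limits of admissible laws

In regimes (B) and (C), write $\bar g(q)=\mathbb Eg(\Lambda_q)$, so that $F=\bar f$. Fix a countable rational vector space $\mathcal S\subset C_c(\Omega)$ that is dense for $\|\cdot\|_*$.

**Proposition 4.1.** *Let $\mathbb Q$ be admissible along a sequence $\varepsilon\to0$. Along a subsequence, $N$ and $X\,dz$ converge jointly in law on $\Omega$ to the same random measure $q\,dz$, with $q\in\mathcal L$. There is a random $v$ such that (1.3) holds and*
$$\mathbb E\,\tfrac12\int v^2q\le\liminf\mathcal H(\mathbb Q).$$
*Jointly, $M(\varphi)\to\int\varphi vq$ for $\varphi\in\mathcal S$. In regimes* (B) *and* (C), *also*
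$$\int\psi\,g(X)\longrightarrow\int\psi\,\bar g(q)\qquad(\psi\in C_c(\Omega),\ g\text{ Lipschitz}).\tag{4.1}$$

*Proof.* **Tightness.** By (2.9) and (2.11), the measures $X\,dz$ and $f(X)^\pm dz$ and the variables $M(\varphi)$, $\varphi\in\mathcal S$, are jointly tight. Pass to a subsequence realizing the $\liminf$, then to a convergent one, and use a Skorokhod representation. Thus $X\,dz\to\nu$, $f(X)\,dz\to\mathfrak f$ and $M(\varphi)\to\mathfrak m(\varphi)$.

By (2.5), $N$ and $\lambda\,dz$ also converge to $\nu$. By Fatou's lemma, $\mathbb E(\nu+|\mathfrak f|)(\square)\le C$.

**The noise.** Enumerate $\mathcal S$ with $\varphi_1=0$. By (2.8),
$$\mathbb E_{\mathbb Q}\max_{i\le j}\Big[M(\varphi_i)-\int e_\varepsilon(\varphi_i)\lambda\Big]\le\mathcal H(\mathbb Q)+\frac{\log j}n .$$
The maximum is nonnegative. Fatou's lemma and monotone convergence give $\mathbb EJ\le\liminf\mathcal H(\mathbb Q)$, where
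$$J=\sup_{\varphi\in\mathcal S}\big[\mathfrak m(\varphi)-\tfrac12\nu(\varphi^2)\big].$$
By the Riesz representation theorem, $\mathfrak m(\varphi)=\nu(v\varphi)$ for some $v$ with $\frac12\nu(v^2)=J$.

**The equation.** Let $\psi\in C_c(\Omega)$ and $a=1_\Omega\,\check U*\psi$. By (W1) and the uniform continuity of $\psi$, we have $\|1_\Omega A_\varepsilon\psi-a\|_*\to0$. Applying (2.10) to $\varepsilon^{-1/2}1_{t<0}A_\varepsilon\psi$ and using (2.7) gives
$$\mathbb E_{\mathbb Q}|M(1_{t<0}A_\varepsilon\psi)|\le C\sqrt\varepsilon.$$
So (2.6), (2.9), (2.11) and (W3) give, for $\varphi\in\mathcal S$,
$$\mathbb E\Big|\nu(\psi)-\int\psi\rho^0-\mathfrak f(\varphi)-\nu(v\varphi)\Big|\le C\|a-\varphi\|_*.$$
Let $\varphi\to a$, noting that $\mathbb E\nu(|v|1_\square)\le C$. We obtain $\nu=\rho^0dz+U*(\mathfrak f+v\nu)$ almost surely. Since $U$ has a density, $\nu=q\,dz$. Since $\mathbb E\nu(\square)\le C$, we have $q\in\mathcal L$.

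**The reaction term.** It remains to show that $\mathfrak f=F(q)\,dz$. In regime (A) this is immediate.

In the other regimes, $\iota_\gamma*X\to\iota_\gamma*q$ pointwise on $\{\gamma<t<T\}$, and $\iota_\gamma*q\to q$ locally in $L^1$. Proposition 3.3 therefore gives
$$\int\psi e^{-\theta X}\longrightarrow\int\psi e^{-\Psi(\theta)q}\quad\text{in probability}.\tag{4.2}$$
By boundedness of the integrands, (4.2) extends to all $\psi\in C_c(\Omega)$.

In regime (S), (4.2) says that $\int\psi(1-e^{-X})\to0$. For every $\vartheta>0$,
$$|f(y)-f(0)-f_\infty y|\le\vartheta y+C_\vartheta(1-e^{-y}).$$
Hence $\mathfrak f=F(q)\,dz$.

In regimes (B) and (C), (4.1) holds for constants, the identity and exponentials. By Stone–Weierstrass it holds for every continuous $g$ with a finite limit at infinity. It therefore holds for $(y-A)_+=y-y\wedge A$. For Lipschitz $g$ we have $|g(y)-g(y\wedge A)|\le\operatorname{Lip}(g)(y-A)_+$. Also $\mathbb E(\Lambda_q-A)_+$ is at most $q$ and tends to $0$ as $A\to\infty$. This proves (4.1), and $g=f$ gives $\mathfrak f=F(q)\,dz$. ∎

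## 5. Proof of Theorem 1

For bounded $v$, equation (1.3) has a unique nonnegative solution $q^v\in\mathcal L$, and it is bounded. Indeed, for $m\ge L+\|v\|_\infty$, the Markov property of $Z$ rewrites (1.3) as
$$q=\mathbb E\big[e^{-mr_t}\lambda_0(x-B_{r_t})\big]+U^{-m}*\big(F(q)+(v+m)q\big).\tag{5.1}$$
The right side is a contraction in the weighted norms, and it preserves nonnegativity.

### 5.1 Continuous controls

**Lemma 5.1.** *If $v\in C_c(\Omega)$ and $O$ is an open set containing $q^vdz$, then*
$$\liminf_\varepsilon n^{-1}\log\mathbb P(N\in O)\ge-\tfrac12\int v^2q^v.$$

*Proof.* Stop the local martingale $\mathcal E(v)$ when the mass of $N+\lambda\,dz$ on $\operatorname{supp}v$ reaches $j$. The stopped process is bounded, so it defines a law $\mathbb Q^j$. By Girsanov's theorem, the intensity under $\mathbb Q^j$ is multiplied by $e^{\varepsilon v}$ up to the stopping time.

The $\mathbb Q^j$-mean of $X$ is bounded and satisfies (2.4). It is therefore at most $C$, uniformly in $j$ and $\varepsilon$. So stopping occurs with $\mathbb Q^j$-probability at most $C/j$. It follows that $\mathbb Q=\mathcal E(v)\mathbb P$ is a probability law, and $\mathbb E_{\mathbb Q}X\le C$.

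For $\varphi\in C_c(\Omega)$, the variable
$$M(\varphi)-\int\varphi\,\varepsilon^{-1}(e^{\varepsilon v}-1)\lambda$$
has second moment $O(1/n)$ under $\mathbb Q$. Hence $\mathbb Q$ is admissible, and the control in Proposition 4.1 equals the given $v$, $q\,dz$-a.e. By uniqueness, in $\mathbb Q$-probability,
$$N\to q^vdz,\qquad n^{-1}\log\mathcal E(v)\to\tfrac12\int v^2q^v.$$
The claim follows from $\mathbb P(N\in O)=\mathbb E_{\mathbb Q}[\mathcal E(v)^{-1};N\in O]$. ∎

### 5.2 Approximation of every path of finite cost

Write $\Pi_rg=e^{-Lr}\operatorname{Law}(Z_r)*g$. Take $v=0$ and $m=L$ in (5.1). Since $F(\rho)+L\rho\ge f(0)\ge0$, the Markov property gives
$$\Pi_r\rho\le\rho.\tag{5.2}$$
For each $r>0$ and each bounded set of $x$, there is also $c>0$ with
$$\rho(t,x)\ge c\,\mathbb P(\sigma_r\le t).\tag{5.3}$$
If $f(0)>0$, this follows from the second term of (5.1). Otherwise $\lambda_0$ is not a.e. zero. The first term is then at least $c\,\mathbb P(r\le r_t\le r+r')$, and
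$$\mathbb P(r\le r_t\le r+r')\ge\mathbb P(\sigma_r\le t)\,\mathbb P(\sigma_{r'}>T).$$
The last factor is positive for large $r'$. In particular, $\rho>0$ for $t>0$.

**Lemma 5.2.** *Suppose $0\le q\in\mathcal L$ solves (1.3) with $\int v^2q<\infty$. Then there are $v_i\in C_c(\Omega)$ with $q^{v_i}\to q$ in $\mathcal L$ and $\limsup_i\int v_i^2q^{v_i}\le\int v^2q$.*

*Proof.* Call $j=vq\in\mathcal L$ the *residual* of $q$, and $\int j^2/q$ its *energy*. Put $y=q-\rho$ and $G=F(q)-F(\rho)$. Then $y=U*(j+G)$ and $|G|\le L|y|$.

**Step 1. We may assume that $q\ge\gamma\rho$ for some $\gamma\in(0,1)$, and that $\int y^2/q<\infty$.**

Let $p=U^L*|j|$ and $\bar p=\rho+p$. Then $|y|\le p$ and $q\le\bar p$. Since $p=U*(Lp+|j|)$, (5.2) gives $\Pi_r\bar p\le\bar p$. Hence $U^{-L-1}*\bar p\le\bar p$. Also,
$$p=U^{-L-1}*\big((2L+1)p+|j|\big).$$
By Cauchy–Schwarz,
$$\frac{p^2}{\bar p}\le U^{-L-1}*\frac{((2L+1)p+|j|)^2}{\bar p}\le C\,U*\Big(\frac{p^2}{\bar p}+\frac{j^2}q\Big).$$
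Since $p^2/\bar p\le p\in\mathcal L$, we may iterate this inequality. We get $p^2/\bar p\le CU^C*(j^2/q)$. Thus $\int_\Omega p^2/\bar p<\infty$, with no spatial weight.

Put $q_\gamma=(1-\gamma)q+\gamma\bar p$. Its residual is
$$j_\gamma=(1-\gamma)j+\gamma|j|+F(q)-F(q_\gamma)+\gamma(Lp-G).$$
So $|j_\gamma|\le|j|+4L\gamma p$, and
$$\Big(\int\frac{j_\gamma^2}{q_\gamma}\Big)^{1/2}\le\Big(\frac1{1-\gamma}\int\frac{j^2}q\Big)^{1/2}+4L\Big(\gamma\int\frac{p^2}{\bar p}\Big)^{1/2}.$$
Moreover $q_\gamma\to q$ in $\mathcal L$, $q_\gamma\ge\gamma\rho$, and $(q_\gamma-\rho)^2/q_\gamma\le p^2/(\gamma\bar p)$. This proves the reduction.

**Step 2. Smoothing and truncation.**

For small $s>0$, let $g$ be the density of $s^{-1}\int_s^{2s}e^{-Lr}\operatorname{Law}(Z_r)\,dr$. It is an approximate identity on $\mathcal L$ and on $L^1(\Omega)$. By convexity of Fisher information, $\int|\nabla g|^2/g\le C/s$, where $\nabla$ is the spatial gradient.

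Let $\chi(x)=\chi_1(sx)^4$, where $\chi_1\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. With $\mathcal B=\frac12\Sigma:\nabla^2$, we have $|\nabla\chi|^2+|\mathcal B\chi|^2\le Cs^2\chi$. Put
$$\tilde q=\rho+\chi\,(g*y).$$
Then $\tilde q\to q$ in $\mathcal L$ as $s\to0$. Since $g*\rho\le\rho$ by (5.2),
$$\tilde q\ge\chi\,(g*q),\qquad\tilde q\ge\gamma\rho.$$

Duhamel's formula gives $\chi e^{r\mathcal B}=e^{r\mathcal B}\chi-\int_0^re^{(r-r')\mathcal B}[\mathcal B,\chi]e^{r'\mathcal B}dr'$. Convolve it in time with the law of $\sigma_r$ and integrate in $r$. This shows that the residual of $\tilde q$ is $\tilde j=j_1+j_2+j_3$, where
$$j_1=\chi\,(g*j),\qquad j_2=-(\mathcal B\chi)(g*y)-\Sigma\nabla\chi\cdot(\nabla g*y),$$
$$j_3=\chi\,(g*G)-F(\tilde q)+F(\rho).$$
We estimate the three terms by Cauchy–Schwarz, in the form $(g*\varphi)^2\le(g*q)\,\big(g*(\varphi^2/q)\big)$, and its analogue for $\nabla g$. This gives
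$$\int\frac{j_1^2}{\tilde q}\le\int\frac{j^2}q,\qquad\int\frac{j_2^2}{\tilde q}\le Cs^2\Big(1+\frac1s\Big)\int\frac{y^2}q,\qquad\frac{j_3^2}{\tilde q}\le4L^2\,g*\frac{y^2}q.$$
The last majorant converges in $L^1(\Omega)$, and $j_3^2/\tilde q\to0$ locally in measure. So $\int j_3^2/\tilde q\to0$. We conclude that $\limsup_{s\to0}\int\tilde j^2/\tilde q\le\int j^2/q$.

**Step 3. The new control is bounded.**

Fix $s$. The measure $\int_s^{2s}\operatorname{Law}(\sigma_r)\,dr$ is the convolution of $\operatorname{Law}(\sigma_{s/2})$ with a bounded density on $[0,\infty)$. Hence
$$g+|\nabla g|\le C_s\,\mathbb P(\sigma_{s/2}\le t)\,e^{-|x|}.$$
Since $j,y\in\mathcal L$, (5.3) gives $|\tilde j|\le C\rho$ on $\operatorname{supp}\chi$. Elsewhere $\tilde j=0$. So $\tilde v=\tilde j/\tilde q$ is bounded with bounded support, and $\tilde q=q^{\tilde v}$.

Approximate $\tilde v$ a.e. by uniformly bounded functions in $C_c(\Omega)$, supported in a fixed bounded set. By the contraction estimate and dominated convergence, the solutions converge in $\mathcal L$ and the energies converge. A diagonal choice completes the proof. ∎

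### 5.3 Conclusion

**Lower bound.** Combine Lemmas 5.1 and 5.2.

**Upper bound.** Let $\mathcal C$ be closed, and suppose $-n^{-1}\log\mathbb P(N\in\mathcal C)\to A<\infty$ along a sequence. The laws $\mathbb Q=\mathbb P(\,\cdot\mid N\in\mathcal C)$ satisfy $\mathcal H(\mathbb Q)\to A$. Proposition 4.1 gives a random limit in $\mathcal C$ with expected cost at most $A$. So $\inf_{\mathcal C}I\le A$.

**Goodness.** Let $I(\nu_i)\le A$, and fix a metric for the vague topology. By the lower bound, there are $\varepsilon_i\to0$ with
$$\mathbb P\big(\operatorname{dist}(N,\nu_i)<1/i\big)\ge e^{-n(A+1/i)}.$$
Condition on these events and apply Proposition 4.1. Along a subsequence, the deterministic measures $\nu_i$ converge in law to the resulting limit. That limit is therefore a deterministic measure $\nu$, and $I(\nu)\le A$. So the level sets of $I$ are compact.

Finally, $I$ vanishes only at $\rho\,dz$. Indeed, the bound $|q-\rho|\le U^L*|vq|$ gives $\|q-\rho\|_{\mathcal L}^2\le C\|q\|_{\mathcal L}\int v^2q$. ∎

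## 6. Proof of Theorem 2

We represent $N(\psi)-\mathbb EN(\psi)$ as a stochastic integral and show that its integrand converges to $a$.

### 6.1 The effect of one event

Let $N^z$ be the minimal solution with an extra event forced at $z$. Put
$$X^z=k*N^z,\qquad\Delta_z=N^z-N\ge0,\qquad\mathbb E_z=\frac\varepsilon w\,\mathbb E[\,\cdot\mid\mathcal F_{t-}].$$

The iteration in §2.2 reveals the atoms of $\pi$ below an increasing sequence of graphs, each determined by the atoms already revealed. So, given $N$ and $\mathcal F_{t-}$, the atoms after time $t$ above the graph of $\lambda$ are still Poisson. Shift them down by $\lambda$. Use them to build a linear cluster $\Delta_z^*$ rooted at $z$, with offspring in $\Omega$ and kernel $(1+\varepsilon L)k$.

This cluster is independent of $(N,\mathcal F_{t-})$. By the Lipschitz bound and minimality, $\Delta_z\le\Delta_z^*$. Hence
$$\frac\varepsilon w\,\mathbb E[\Delta_z\mid N,\mathcal F_{t-}]\le\delta_z*\Gamma,\tag{6.1}$$
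where
$$\Gamma=\varepsilon\delta_0+(1+\varepsilon L)\,k*\Big(\varepsilon\sum_{j\ge0}(1+\varepsilon L)^jk^{*j}\Big)_{<T}.$$
The measure in parentheses equals $U_\varepsilon*\sum_i(Lk*U_\varepsilon)^{*i}$. By (W1) and (W2), the measures $\Gamma$ are bounded and tight, and $\Gamma(t<\ell)\le CU_\varepsilon(t<\ell)$.

The martingale representation of Last and Penrose [17] states that, for $G\in L^2(\sigma(\pi))$,
$$G-\mathbb EG=\int\mathbb E\big[G(\pi+\delta_{(z,y)})-G(\pi)\mid\mathcal F_{t-}\big]\,\big(\pi(dz,dy)-w^{-1}dz\,dy\big).$$
Adding the atom $(z,y)$ changes $N$ to $N^z$ if $y<\lambda(z)$, and has no effect otherwise. Therefore
$$N(\psi)-\mathbb EN(\psi)=M(H),\qquad H(z)=\mathbb E_z\Delta_z(\psi),\qquad|H|\le\check\Gamma*|\psi|.\tag{6.2}$$

**Lemma 6.1.** *Let $\mathcal H(\mathbb Q)\to0$ and $\varphi\in C_c(\Omega)$. Let $k_1,k_2\ge0$ be integrable kernels on $\{t\ge0\}$, and let $\Theta(z')=\Phi(z',k_1*N(z'))\ge0$. Suppose that $\|k_1\|_1$, $\Phi(z',0)$ and $\operatorname{Lip}\Phi(z',\cdot)$ are bounded by a fixed constant. Then, uniformly in these data,*
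$$\mathbb E_{\mathbb Q}\int_\Omega\mathbb E_z\Big[\int|\varphi|\,\Theta\,(k_2*\Delta_z)\Big]dz\le C\|k_2\|_1\Big(\mathbb E\int|\varphi|\Theta+o(1)\Big).$$

*Proof.* By (6.1), the left side is at most $\int\mathbb E_{\mathbb Q}G_s\,(k_2*\Gamma)(ds,dy)$, where
$$G_s=\int|\varphi(z')|\,\mathbb E\big[\Theta(z')\mid\mathcal F_{(t'-s)-}\big]\,dz'.$$
By Lemma 2.2, $G_s\in L^2$. The martingale representation and (6.1) give $G_s-\mathbb EG_s=M(H_s)$ with $|H_s|\le C\,\check\Gamma*\check k_1*|\varphi|$. By (2.11), $\mathbb E_{\mathbb Q}G_s=\mathbb E\int|\varphi|\Theta+o(1)$, uniformly in $s$. ∎

### 6.2 Linear response

Let $g'$ be continuous with a finite limit at infinity. By Stone–Weierstrass, $g$ is a limit, in the Lipschitz seminorm, of linear combinations of the identity and the functions $e^{-\theta y}$. Since $\operatorname{Lip}(\bar g)\le\operatorname{Lip}(g)$, it follows that $\bar g\in C^1$. In particular, $F\in C^1$. For $\varphi\in L^1(\Omega)$, define
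$$d_z(g,\varphi)=\mathbb E_z\int\varphi\,\big[g(X^z)-g(X)-\bar g'(\rho)(X^z-X)\big].$$
The next lemma is a form of the Boltzmann–Gibbs principle.

**Lemma 6.2.** *If $\mathcal H(\mathbb Q)\to0$, then $\mathbb E_{\mathbb Q}\int_{\square\cap\Omega}|d_z(g,\varphi)|\,dz\to0$ for every cube.*

*Proof.* By (6.1), $\int_\Omega|d_z(g,\varphi)|\,dz\le C\operatorname{Lip}(g)\|\varphi\|_1$. Also $d_z=0$ for affine $g$. So we may take $g(y)=e^{-\theta y}$ and $\varphi\in C_c((0,T)\times\mathbb R^d)$. Write $\Psi=\Psi(\theta)$, so that $\bar g'(\rho)=-\Psi e^{-\Psi\rho}$.

Take $\gamma<\ell$ with $\operatorname{supp}\varphi\subset\{t>\ell\}$. Put $\xi=\kappa_\ell*\Delta_z$. Inside $\mathbb E_z\int\varphi\,(\cdot)$, we make four successive replacements:
$$e^{-\theta X^z}-e^{-\theta X}\ \to\ e^{-\kappa_\ell*N}(e^{-\xi}-1)\ \to\ e^{-\Psi\rho}(e^{-\xi}-1)\ \to\ -e^{-\Psi\rho}\xi\ \to\ -\Psi e^{-\Psi\rho}\,(k*\Delta_z).$$
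Errors are measured in the norm $\mathbb E_{\mathbb Q}\int_{\square\cap\Omega}|\cdot|\,dz$. We show that each vanishes as $\varepsilon\to0$, then $\gamma\to0$, then $\ell\to0$.

*First replacement.* At points $z'$ with $t'<t+\ell$ we have $\xi=0$. By (6.1), these points contribute at most $C\Gamma(t<\ell)$.

For $t'>t+\ell$, apply (3.3) and (2.5) to both $N^z$ and $N$. The martingale terms have conditional mean zero. The difference of the drift terms at $z'$ is bounded by
$$\varepsilon\int V_{<\ell}(\zeta)\Big[L\,(k*\Delta_z)(z'-\zeta)+|f(X(z'-\zeta))|\,(\kappa_s*\Delta_z)(z')\Big]d\zeta,\qquad\zeta=(s,y).$$
Apply Lemma 6.1 for each $\zeta$, using $\|\kappa_s\|_1\le\theta$ and $\mathbb EX\le C$. The total error is at most $CU_\varepsilon(t<\ell)$.

*Second replacement.* By Lemma 6.1, it suffices to bound $\mathbb E\int|\varphi|\,|e^{-\kappa_\ell*N}-e^{-\Psi\rho}|$. By (3.6), we may replace $\kappa_\ell$ by $\kappa'_\ell$.

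Apply (3.3) with $\mu'$ at a fixed $z'$. Since $\|\varepsilon V'_{<\ell}\|_2\le C_\gamma$, we get
$$\mathbb E\big|e^{-\kappa'_\ell*N(z')}-e^{-\Psi\,\iota_\gamma*X(z')}\big|\le CU_\varepsilon(t<\ell)+C_\gamma n^{-1/2}.$$
By Proposition 4.1 with $\mathbb Q=\mathbb P$, we have $\iota_\gamma*X(z')\to\iota_\gamma*\rho(z')$ in probability. Finally, $\iota_\gamma*\rho\to\rho$ locally in $L^1$.

*Third replacement.* The function $e^{-y}-1+y$ is $1$-Lipschitz on $[0,\infty)$ and at most $y^2/2$. By (3.6) and (6.1), we may replace $\xi$ in this error by $\xi'=\kappa'_\ell*\Delta_z$. The cluster $\Delta_z^*$ has branching ratio at least one. So (3.2) gives, for $t'>t+\ell$,
$$\xi'(z')\le\theta\,\mathbb E\big[\iota_\gamma*k*\Delta_z^*(z')\mid\mathcal F_{t'-\ell}\big]\le C_\gamma\,\mathbb E\big[\Delta_z^*(\Omega)\mid\mathcal F_{t'-\ell}\big].$$
Every subtree of the cluster has at most $C/\varepsilon$ events in $\Omega$ on average. Counting pairs of events by their last common ancestor gives $\mathbb E\Delta_z^*(\Omega)^2\le Cw^2\varepsilon^{-3}$. Therefore
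$$\mathbb E_z\,\xi'(z')^2\le C_\gamma w\varepsilon^{-2}=C_\gamma/n.$$

*Fourth replacement.* By (6.1), the error is at most $C\|(\check\kappa_\ell-\Psi\check k)*(\varphi e^{-\Psi\rho})\|_1$. The functional limit theorem gives $K^0_\ell\to\delta_0$ weakly as $\varepsilon\to0$ and then $\ell\to0$. The claim follows from (3.6) and continuity of translations in $L^1$. ∎

**Lemma 6.3.** *Let $H$ be as in (6.2). For each $\vartheta>0$ there is $c>0$ such that, for small $\varepsilon$,*
$$\mathbb P\Big(\Big|\int H^2\lambda-\mathcal V(\psi)\Big|>\vartheta\Big)\le e^{-cn}.$$

*Proof.* It suffices to prove that $\int H^2\lambda\to\mathcal V(\psi)$ in $\mathbb Q$-probability whenever $\mathcal H(\mathbb Q)\to0$. If the lemma failed, conditioning on the displayed event along a sequence would contradict this.

Put $\psi_1=\psi+F'(\rho)a$ and $a_\varepsilon=1_\Omega A_\varepsilon\psi_1$. By (W1), $a_\varepsilon\to a$ in $L^1(\Omega)$. The renewal computation behind (2.6) gives, for $z\in\Omega$,
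$$\mathbb E_z\int\psi_1(X^z-X)=a_\varepsilon(z)+\mathbb E_z\int a_\varepsilon\big(f(X^z)-f(X)\big).$$
Also $H(z)=\mathbb E_z\int\psi(X^z-X)+O(\varepsilon)$. Subtracting, we get
$$H(z)=a_\varepsilon(z)+d_z(f,a)+\mathbb E_z\int(a_\varepsilon-a)\big(f(X^z)-f(X)\big)+O(\varepsilon).$$
By Lemma 6.2 and (6.1), $\mathbb E_{\mathbb Q}\int_{\square\cap\Omega}|H-a|\to0$ for every cube.

By Proposition 4.1, $X\,dz\to\rho\,dz$ in $\mathbb Q$-probability, and (4.1) holds with $q=\rho$. The functions $H$ and $a$ are bounded. The function $a$ is continuous, being the convolution of an integrable kernel with a bounded function. For $0\le\chi\in C_c(\Omega)$,
$$\int\chi\,|H^2-a^2|X\le A\int\chi\,|H^2-a^2|+C\int\chi\,(X-A)_+.$$
Letting $\varepsilon\to0$ and then $A\to\infty$, we obtain $\int\chi H^2\lambda\to\int\chi a^2\rho$.

On $\Omega$, the cutoff $\chi$ can be removed by (2.9), (6.2) and the tightness of $\Gamma$. For $t<0$, we have $|H|\le2\check k*(1_\Omega\,\check\Gamma*|\psi|)$. Hence
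$$\int_{t<0}H^2\lambda_0\le C\,\mathbb E\min(\tau S,T)\to0.\qquad∎$$

### 6.3 Conclusion

Put $s=b/\sqrt n$, which tends to $0$. By Cauchy–Schwarz, then Lemma 2.2 and Jensen's inequality,
$$\mathbb Ee^{2nsM(H)}\le\Big(\mathbb E\exp\Big\{16ns^2\int H^2\lambda\Big\}\Big)^{1/2}\le e^{Cb^2}.$$
The same bound holds when $H$ is stopped. Since $\mathcal E(sH)\le e^{nsM(H)}$, the local martingale $\mathcal E(sH)$ is bounded in $L^2$. So it has mean one.

Let $\mathcal A$ be the event in Lemma 6.3. By Cauchy–Schwarz, both $\mathbb E[e^{nsM(H)};\mathcal A]$ and $\mathbb E[\mathcal E(sH);\mathcal A]$ are at most $e^{Cb^2-cn/2}$, which tends to $0$. Off $\mathcal A$,
$$\big|nsM(H)-\log\mathcal E(sH)-\tfrac12b^2\mathcal V(\psi)\big|\le\big(\tfrac12\vartheta+o(1)\big)b^2.$$
Since $\vartheta$ is arbitrary, (1.4) follows from (6.2).

Apply (1.4) to linear combinations of test functions. For $b=1$, convergence of moment generating functions gives the CLT. For $b\to\infty$, the Gärtner–Ellis theorem gives the MDP. ∎
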